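\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bO}{\mathrm{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OG}{\mathrm{OG6}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\title{Finite groups of automorphisms of O'Grady's sixfolds}
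\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to deformation the pairs formed by a manifold of O'Grady's six-dimensional type and a finite group of automorphisms containing those that act trivially on the second cohomology. There are exactly $67$ classes with nontrivial action on the second cohomology. Each group is a semidirect product $(\Z/2\Z)^8\rtimes\Z/n\Z$, and an automorphism of order $m$ exists if and only if $\varphi(m)\le 6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A compact K\"ahler manifold $X$ is called irreducible holomorphic symplectic when it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma_X$. We consider the deformations of the six-dimensional example found by O'Grady \cite{OG}, the manifolds of $\OG$ type. By Rapagnetta \cite{Rap}, their Beauville--Bogomolov--Fujiki lattice $H^2(X,\Z)$ is isometric to
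\[
\bL=\U^{\oplus3}\oplus[-2]^{\oplus2}.
\]
Mongardi--Rapagnetta \cite{MR} determined their monodromy group and their K\"ahler cone.

\subsection{Automorphisms of manifolds of $\OG$ type}
Mongardi--Wandel \cite[Theorem 4.2]{MW} proved that the group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X,\Z)$ is isomorphic to $(\Z/2\Z)^8$. We call a finite group $G\subset\Aut(X)$ \emph{saturated} if it contains $\Aut_0(X)$. Every finite group of automorphisms lies in a unique saturated group with the same action on $H^2(X,\Z)$.

By Grossi--Onorati--Veniani \cite[Theorem 1.1]{GOV}, every automorphism of finite order preserving $\sigma_X$ belongs to $\Aut_0(X)$. Hence, for a saturated group $G$, the quotient $G/\Aut_0(X)$ is cyclic. We call its order $n$ the \emph{index} of $G$. The image of $G$ in $\bO(H^2(X,\Z))$ has a unique generator $g$ that multiplies $\sigma_X$ by $\zeta_n=e^{2\pi i/n}$. We call $g$ the \emph{isometry} of $(X,G)$, and regard it as a conjugacy class in $\bO(\bL)$. Two pairs are \emph{deformation equivalent} if they are joined by a chain of smooth proper families over connected bases, each with a fibrewise faithful action of a finite group.

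For $n$ prime, Grossi \cite{Gr} classified the invariant and coinvariant sublattices of $g$. Grossi--Muller \cite{GM} corrected the list and showed, with the help of a computer, that there are $45$ conjugacy classes of groups $\langle g\rangle$. Brandhorst--Cattaneo \cite{BC} treated odd primes up to deformation and birational conjugacy. Muller \cite{Mu} extended their method to composite $n$, assuming that $G$ acts trivially on the N\'eron--Severi lattice, and found $n\in\{4,6,8,9,12\}$.

Our aim is to classify all saturated groups up to deformation alone, with no assumption on $n$ or on the N\'eron--Severi lattice. For K3 surfaces the corresponding problem was solved by Brandhorst--Hofmann \cite{BH}.

\subsection{Contents of the paper}
In Section \ref{sec:prel} we replace $\bL$ by its odd unimodular overlattice and recall the results that we need. In Section \ref{sec:def} we show that deformation classes correspond to conjugacy classes of isometries. The argument follows the one for K3 surfaces (see \cite{BH}). It works because every wall of the K\"ahler cone is the mirror of an integral reflection; this feature also underlies the recent Torelli theorem of Ling \cite{Li}. In Section \ref{sec:comp} we classify the isometries of composite order and obtain our main result.

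\begin{theorem}\label{thm:main}
Consider the pairs $(X,G)$ where $X$ is of $\OG$ type and $G\subset\Aut(X)$ is a saturated finite group of index $n\ge2$. Two such pairs are deformation equivalent if and only if their isometries are conjugate in $\bO(\bL)$. There are exactly $67$ deformation classes, distributed as follows.
\[
\begin{array}{c|ccccccccccc}
n&2&3&4&5&6&7&8&9&10&12&18\\ \hline
\text{classes}&39&4&10&1&5&1&2&1&2&1&1
\end{array}
\]
For $n$ prime they correspond to the $45$ conjugacy classes of \cite{GM}. For $n$ composite they are listed in Table \ref{tab}.
\end{theorem}

The eleven rows of Table \ref{tab} with $N=0$ belong to the setting of \cite{Mu}. The other eleven, which include the indices $10$ and $18$, lie outside it.

In Section \ref{sec:groups} we determine the groups themselves. The group $\bO(\bL)$ acts on the symplectic space $\bL/2\bL^*\cong\F_2^6$. Let $V$ be the spin module of $\Sp_6(\F_2)$, that is, its irreducible representation of dimension $8$ over $\F_2$.

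\begin{theorem}\label{thm:groups}
A saturated finite group with isometry $g$ is isomorphic to $V\rtimes\langle g\rangle$. Thus a finite group acts faithfully on some manifold of $\OG$ type if and only if it embeds in one of the $67$ groups obtained in this way. Some manifold of $\OG$ type has an automorphism of order $m$ if and only if $\varphi(m)\le6$, that is, $m\in\{1,2,\dots,10,12,14,18\}$.
\end{theorem}

The use of a spin representation is modelled on Markman's work on generalized Kummer manifolds \cite{Ma3}. We do not enumerate the deformation classes of non-saturated groups of even order; for odd order see Remark \ref{rem:odd}.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}
Lattices are integral and nondegenerate, but may be odd. We write $[k]$ for the lattice generated by a vector of square $k$, and $\I_{p,q}=[1]^{\oplus p}\oplus[-1]^{\oplus q}$. The lattice $\U$ is the hyperbolic plane, and $\A_2$ and $\mathbf D_4$ are positive definite. The discriminant group $P^\sharp=P^*/P$ carries a $\Q/\Z$-valued bilinear form. A $2$-elementary lattice $P$ is \emph{alternating} if $x^2\in\Z$ for all $x\in P^*$. A bilinear form on $(\Z/2\Z)^a$ is determined by $a$ and by whether it is alternating.

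The lattice $\bL$ is the even sublattice of
\[
\bM=\U^{\oplus3}\oplus\I_{0,2}\cong\I_{3,5}.
\]
Only one nonzero class of $\bL^\sharp$ has integral square, and it generates $\bM/\bL$. Therefore $\bO(\bL)=\bO(\bM)$. A \emph{root} is a vector of square $-1$ or $-2$; its reflection is integral. The primitive vectors of $\bL$ proportional to roots of $\bM$ are those of square $-2$ and those of square $-4$ and divisibility $2$.

\begin{lemma}[{\cite[Corollary 1.16.3]{Nik}, \cite[Chapter 15, Corollary 22]{CS}}]\label{lem:unique}
An indefinite lattice with $|\det|\le16$ is determined by its signature, its parity and its discriminant bilinear form.
\end{lemma}

By Milgram's formula, the discriminant quadratic form of an \emph{even} lattice of signature $(s_+,s_-)$ determines $s_+-s_-$ modulo $8$. This difference is $0$ modulo $8$ if the lattice is unimodular, $\pm1$ modulo $8$ if $|\det|=2$, and $0$ modulo $4$ if the lattice is alternating. It is $4y^2$ modulo $4$ if the discriminant group is cyclic of order $4$ with generator $y$.

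\begin{lemma}\label{lem:hermite}
A negative definite lattice without roots of rank $1,2,3,4,5$ has $|\det|\ge3,7,14,21,31$ respectively. A definite lattice contains a vector of square $\pm1$ if it has rank $2$, $3$ or $4$ and $|\det|\le2$, or rank $3$ and $|\det|=3$.
\end{lemma}
\begin{proof}
In rank $r=1,\dots,5$, Hermite's inequality $\min^r\le\gamma_r^r|\det|$ holds with $\gamma_r^r=1,\frac43,2,4,8$.
\end{proof}

\subsection{Embeddings of lattices}\label{sec:glue}
Let $P,Q$ be mutually orthogonal primitive sublattices of $\bM$ with $\rk P+\rk Q=8$. Then $\bM/(P\oplus Q)$ is the graph of an anti-isometry $P^\sharp\to Q^\sharp$, the \emph{gluing}. In particular $P^\sharp$ has length at most $\min(\rk P,8-\rk P)$. Conversely, any anti-isometry defines a unimodular overlattice, which is isometric to $\bM$ if it is odd of signature $(3,5)$.

Isometries of $P$ and $Q$ extend to the overlattice exactly when the gluing is equivariant. Gluings that differ by elements of the two centralizers give conjugate extensions. Finally, for an isometry $h$ of prime order $p$ of a unimodular lattice, the discriminant groups of the invariant and coinvariant sublattices are killed by $p$ and by $h-1$. All of this also holds over $\Z_p$.

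\subsection{Isometries}
Let $g\in\bO(\bM)$ have finite order $n\ge2$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial. We set
\[
M_d=\ker\Phi_d(g),\qquad T=M_n,\qquad t=\rk T,\qquad S=T^\perp,\qquad N=(M_1\oplus T)^\perp .
\]
The invariant and coinvariant sublattices of $g$ in $\bL$ are the even sublattices of $M_1$ and $M_1^\perp$.

\begin{definition}
The isometry $g$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $M_1$ has signature $(1,*)$, and there is $\omega\in\bM\otimes\C$ with $g\omega=\zeta_n\omega$, $\omega^2=0$ and $\omega\cdot\bar\omega>0$.
\item[(A2)] $N$ contains no roots.
\end{enumerate}
\end{definition}

Then $T$ has signature $(2,t-2)$ and $N$ is negative definite. If $k$ is a proper divisor of $n$, then $g^k$ is admissible too. Since $\varphi(n)\le t\le7$, we have $n\in\{2,\dots,10,12,14,18\}$.

\begin{theorem}[Grossi--Muller {\cite[Theorem 1.1 and Table 5]{GM}}]\label{thm:GM}
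There are $39$, $4$, $1$, $1$ conjugacy classes of admissible isometries of order $2$, $3$, $5$, $7$ respectively. For order $3$, the class is determined by $T$, which is one of
\[
\A_2,\qquad \U^{\oplus2},\qquad \A_2\oplus\A_2(-1),\qquad \U^{\oplus2}\oplus\A_2(-1).
\]
For order $5$ and $7$ we have respectively $T=\U\oplus\mathbf H_5$ and $T=\U^{\oplus2}\oplus\mathbf K_7$, where
$\mathbf H_5=\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$ and
$\mathbf K_7=\left(\begin{smallmatrix}-4&1\\1&-2\end{smallmatrix}\right)$.
\end{theorem}

In \cite{GM} the result is stated for the groups $\langle g\rangle\subset\bO(\bL)$, and it uses $\A_2\oplus\A_2(-1)$ in the form $\U\oplus\U(3)$. For odd order, $T$ is even and so lies in $\bL$. The admissible generators are $g$ and $g^{-1}$, and they are conjugate. Indeed, $T$ can be realized as a sum of $\Z[\zeta_p]$-lattices of rank one and of $\U^{\oplus2}=\Z[\zeta_3]\oplus\Z[\zeta_3]^*$. Complex conjugation on the summands inverts $g$ and acts as $\pm1$ on $T^\sharp$, so it extends to $\bM$.

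\begin{lemma}\label{lem:rankone}
Let $n\in\{8,9,12\}$, and let $\mathfrak d$ be the different of $\cO=\Z[\zeta_n]$. If $g$ is admissible, then $T$ is $\cO$ with a form $\operatorname{Tr}(\alpha x\bar y)$, where $\alpha\in\Q(\zeta_n+\zeta_n^{-1})$, and $T^\sharp\cong\cO/\alpha\mathfrak d$. The pair $(T,g|_T)$ is determined by the ideal $\alpha\mathfrak d$.
\end{lemma}
\begin{proof}
The module $T$ has rank one over the principal ideal domain $\cO$. Condition (A1) prescribes the signs of $\alpha$. Every totally positive unit of the real subfield has the form $u\bar u$ with $u\in\cO^\times$: for $n=8,9$ it is a square, and for $n=12$ we have $2+\sqrt3=|1+\zeta_{12}|^2$.
\end{proof}

\subsection{The Torelli theorem}
Let $\bO^+(\bL)$ be the group of isometries preserving the orientation of positive $3$-spaces, so that $\bO(\bL)=\bO^+(\bL)\times\{\pm1\}$. By \cite{MR}, it is the monodromy group, and the K\"ahler cone is a chamber cut out of the positive cone by the roots of type $(1,1)$.

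Fix a connected component $\mathfrak M$ of the moduli space of marked manifolds of $\OG$ type. Every such manifold has a marking in $\mathfrak M$. Let $\cK$ be the set of pairs $([\omega],\kappa)\in\mathbb P(\bL\otimes\C)\times(\bL\otimes\R)$ such that
\begin{itemize}
\item $\omega^2=\omega\cdot\kappa=0$, $\omega\cdot\bar\omega>0$ and $\kappa^2>0$;
\item $(\operatorname{Re}\omega,\operatorname{Im}\omega,\kappa)$ has the orientation determined by $\mathfrak M$;
\item no root of $\bM$ is orthogonal to both $\omega$ and $\kappa$.
\end{itemize}
With these facts, the global Torelli theorem and the surjectivity of the period map take the following form.

\begin{theorem}[{\cite{Ve}, \cite[Theorems 1.3 and 2.2]{Ma1}, \cite{MR}}]\label{thm:torelli}
The isomorphism classes of triples $(X,\eta,\kappa)$, with $(X,\eta)\in\mathfrak M$ and $\kappa$ a K\"ahler class, correspond bijectively to the points $([\eta(\sigma_X)],\eta(\kappa))$ of $\cK$. An element of $\bO^+(\bL)$ fixing a point of $\cK$ is induced by an automorphism of the corresponding manifold.
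\end{theorem}

\section{Deformation classes}\label{sec:def}

\begin{lemma}\label{lem:inv}
Let $g$ be an admissible involution, with $T^\sharp\cong(\Z/2\Z)^a$. If $T$ is alternating, then $a\in\{0,2\}$ and $t>2$ or $a=0$. In all cases $T$ contains a vector of square $1$ or $2$.
\end{lemma}
\begin{proof}
We have $a\le\min(t,8-t)\le4$. Suppose that $T$ is alternating, so that $a$ is even. If $a=4$, then $S=S'(2)$ with $S'$ even unimodular of signature $(1,3)$. If $a=t=2$, then $T=T'(2)$ with $T'$ even unimodular of signature $(2,0)$. Neither lattice exists.

Hence, if $a=t$, then $T=\I_{2,t-2}(2)$. Assume $a<t$. If $t=2$, then $T$ is $\I_{2,0}$ or $[1]\oplus[2]$. If $t\ge3$ and $T$ is odd, Lemma \ref{lem:unique} shows that $T$ is diagonal with entries $\pm1,\pm2$, or is $\U(2)\oplus\I_{1,t-3}$. If $t\ge3$ and $T$ is even, each $T\otimes\Z_p$ has an even unimodular summand of rank at least $2$ and so represents $2$. As $T$ is unique in its genus, it represents $2$.
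\end{proof}

\begin{proposition}\label{prop:def}
Taking the isometry of a pair gives a bijection from the deformation classes of pairs $(X,G)$, with $G$ saturated of index $n\ge2$, to the conjugacy classes of admissible isometries of order $n$.
\end{proposition}
\begin{proof}
The group $G$ fixes a K\"ahler class $\kappa$, obtained by averaging, and this gives (A1). A root of $N$ would be orthogonal to $\sigma_X$ and to $\kappa$, so (A2) holds. The conjugacy class of $g$ is constant in families.

Fix an admissible $g$; it lies in $\bO^+(\bL)$. Let $\cK_g\subset\cK$ be the subset defined by $g\omega=\zeta_n\omega$ and $g\kappa=\kappa$. By Theorem \ref{thm:torelli}, each point of $\cK_g$ gives a pair with isometry $g$. Every pair with isometry conjugate to $g$ arises in this way, because $\bO(\bL)=\bO^+(\bL)\times\{\pm1\}$.

The group $G$ acts fibrewise on the Kuranishi family of $X$ over the fixed locus of $g$. By local Torelli and the openness of the K\"ahler condition, this family contains the pairs given by all nearby points of $\cK_g$. So the deformation class is locally constant on $\cK_g$. The centralizer $Z$ of $g$ in $\bO^+(\bL)$ acts on $\cK_g$ by changing the marking. It remains to prove that $\cK_g$ is nonempty and that $Z$ is transitive on its components.

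Let $D$ be the set of lines $[\omega]$ as in (A1), and let $\mathcal C\subset M_1\otimes\R$ be the set of vectors of positive square. For $n\ge3$, $D$ is a complex ball, and the orientation selects one half of $\mathcal C$. For $n=2$, $D$ has two components, which are paired with the two halves of $\mathcal C$. In that case take $x\in T$ of square $1$ or $2$, with reflection $r_x$. Then $-r_x\in Z$ exchanges the halves of $\mathcal C$. We may therefore work in one connected product $D_0\times\mathcal C_0$.

The roots remove a locally finite union of subsets of $D_0\times\mathcal C_0$. A root $\delta\notin S$ is not orthogonal to all of $D_0$, so it removes a subset of real codimension at least $2$. A root $\delta\in S$ removes $D_0\times(\mathcal C_0\cap\delta^\perp)$, and $\delta^\perp$ does not contain $M_1$ by (A2). Hence $\cK_g\neq\emptyset$, and its components in $D_0\times\mathcal C_0$ correspond to the chambers cut out of $\mathcal C_0$ by the roots of $S$.

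Let $\kappa_0$ be a general point of a wall between two chambers. The roots of $S$ orthogonal to $\kappa_0$ form a finite $g$-stable root system $R$. Each of them changes sign across the wall. So points near $\kappa_0$ on the two sides define opposite Weyl chambers of $R$, both stable under $g$. The unique element $w_0$ of the Weyl group that exchanges them therefore commutes with $g$. It fixes $T$ and $\kappa_0$, so it lies in $Z$ and exchanges our two chambers. Any two chambers are joined by a sequence of adjacent ones.
\end{proof}

\section{Isometries of composite order}\label{sec:comp}

Throughout this section $g$ is admissible. The labels 4a, 4b, \dots\ refer to Table \ref{tab}. In each case we find the possible lattices and show that the equivariant gluing is unique up to the centralizers. Conversely, the gluings that we describe produce odd unimodular lattices of signature $(3,5)$, and the lattices $N$ have no roots. So every row of the table does define an admissible isometry.

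\subsection{Orders 4 and 8}

\begin{lemma}\label{lem:two}
Let $P\subset\bM$ be a primitive $2$-elementary sublattice and $h\in\bO(P)$ with $h^2=1$. Put $P_\pm=\ker(h\mp1)$ and $c=\dim_{\F_2}(1-h)P^\sharp$. Assume that $P_-$ is negative definite without roots.
\begin{enumerate}
\item The groups $P_\pm^\sharp$ are killed by $4$ and have exactly $c$ cyclic factors of order~$4$.
\item If $c=0$, then $P_-=0$. If $c=1$, then $P_-=\Z v$ with $v^2=-4$.
\item If $c=1$ and $|P^\sharp|=4$, then $P_+^\sharp$ is cyclic of order $4$, say with generator $y$, and $P$ is generated by $P_+$, $v$ and $2y+v/2$. Modulo $\Z$, we have $y^2\equiv\frac14$ if $P$ is alternating and $y^2\equiv-\frac14$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Orthogonal projection gives $2P_\pm^*=(1\pm h)P^*$. Hence $2P_\pm^\sharp\cong(1\pm h)P^\sharp\cong(\Z/2\Z)^c$, which is (1).

Suppose that $c\le1$ and $r=\rk P_->0$. Let $\ell\le\min(r,8-r)$ be the length of $P_-^\sharp$. If $\ell<r$, then $|\det P_-|\le1,4,8,16,16$ for $r=1,\dots,5$, contradicting Lemma \ref{lem:hermite}. So $\ell=r\le4$ and $P_-=P'(2)$ with $|\det P'|=2^c$. Since $P'$ has no vector of square $-1$, the same lemma gives $P'=[-2]$. This proves (2).

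In (3), $h$ is the reflection in $v$ and $P$ is $2$-elementary, so $v\cdot P=2\Z$. Thus $P_+\oplus\Z v$ has index $2$ in $P$, and $|\det P_+|=4$. This gives the description of $P$. The group $P^\sharp$ is generated by $y\pm v/4$, both of square $y^2-\frac14$.
\end{proof}

Let $n=4$. Then $S$ is $2$-elementary, being the invariant lattice of $g^2$. The lattice $T$ is a Hermitian lattice over $\cO=\Z[i]$, where $i$ acts as $g$ and the form is $h(x,y)=x\cdot y+i(x\cdot gy)$. Put $\pi=1+i$. Then
\[
T^\sharp\cong(\cO/\pi)^j\oplus(\cO/2)^c,\qquad j+c\le t/2,\qquad j+2c\le8-t,
\]
where $c=\dim(1-g)S^\sharp$. The number $j$ is even because $|T^\sharp|=(\det h)^2$. So $(j,c)$ is one of $(0,0)$, $(2,0)$, $(0,1)$, $(0,2)$. Since $x\cdot gx=0$ on $T^*$, the lattice $T$ is alternating if $c=0$, and is not alternating if $(j,c)=(0,1)$.

We write $\langle a_1,\dots,a_k\rangle$ for diagonal Hermitian lattices, and set
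$H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$B=\left(\begin{smallmatrix}0&\pi\\ \bar\pi&0\end{smallmatrix}\right)$.
The lattices underlying $H$ and $B$ are $\U^{\oplus2}$ and $\U\oplus\U(2)$.

\begin{lemma}\label{lem:herm}
The Hermitian lattices of signature $(1,t/2-1)$ with the following invariants are exactly those shown.
\[
\begin{array}{c|ccc}
(j,c)&t=2&t=4&t=6\\ \hline
(0,0)&\langle1\rangle&\langle1,-1\rangle,\ H&\langle1,-1,-1\rangle\\
(2,0)&\text{none}&B&B\oplus\langle-1\rangle\\
(0,1)&\langle2\rangle&\langle1,-2\rangle&\text{(not needed)}
\end{array}
\]
\end{lemma}
\begin{proof}
The case $t=2$ is clear. For $t=4$, the number $-\det h\in\{1,2\}$ is a norm, so $T$ is isotropic. It has a basis $f,y$ with Gram matrix $\left(\begin{smallmatrix}0&\gamma\\ \bar\gamma&d\end{smallmatrix}\right)$, where $\gamma\in\{1,\pi\}$. Adding a multiple of $f$ to $y$, we may assume $d\in\{0,1\}$. This gives the four lattices.

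For $t=6$ there is a primitive isotropic vector $f$ by Meyer's theorem, and $\pi T^*\subset T$. If $h(f,T)=\cO$, a unimodular plane containing $f$ splits off. Its complement has cyclic discriminant module, so it is $\langle-1\rangle$. Adding a generator of the complement to $y$, we can make $d$ odd, and $T\cong\langle1,-1,-1\rangle$. Otherwise $f\in\pi T^*$. Choose $x\in T^*$ with $h(f,x)=1$. The plane spanned by $f$ and $\pi x$ lies in $\pi T^*$ and is isometric to $B$. It therefore splits off, with complement $\langle-1\rangle$.
\end{proof}

\begin{proposition}\label{prop:4}
There are ten conjugacy classes of order $4$.
\end{proposition}
\begin{proof}
\emph{Case $c=0$.} By Lemma \ref{lem:two}, $N=0$ and $S=M_1$. If $j=0$, then $S$ is unimodular, and we get 4a--4e.

If $j=2$ and $t=4$, then $S$ is alternating of signature $(1,3)$, hence odd. So $S=\U(2)\oplus\I_{0,2}$. Let $f_1,f_2$ be the standard basis of $\U(2)$ and let $e\in\I_{0,2}$ have square $-1$. Then:
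\begin{equation}\label{eq:gl2}
\text{the reflections in $f_1-f_2$ and $f_1+2e$ generate $\GL(S^\sharp)\cong\GL_2(\F_2)$.}
\end{equation}
So the gluing is unique, and we get 4f.

If $j=2$ and $t=6$, then $S=\U(2)$, whose isometries induce an involution of $S^\sharp$. By Lemma \ref{lem:herm}, $T\cong\langle1\rangle\oplus\mathbf D_4(-1)$. Here $\mathbf D_4$ is the Hurwitz order, with $g$ acting as left multiplication by $i$. Right multiplication by a unit of order $3$ commutes with $g$ and has order $3$ on $T^\sharp$. So the gluing is unique, and we get 4g.

\emph{Case $c=1$.} By Lemma \ref{lem:two}, $N=[-4]$ and $M_1^\sharp\cong\Z/4\Z$ has a generator $y$ with $y^2\equiv-\frac14$. For $t=6$ we would have $M_1=[4]$, which violates this congruence. For $t=2$, Milgram's formula shows that $M_1$ is odd, so $M_1=\I_{1,3}\oplus[-4]$. For $t=4$, $M_1$ is $\I_{1,1}\oplus[-4]$ or $\U\oplus[-4]$. In each case $M_1$ determines $S$ and $g|_S$. Both $S^\sharp$ and $T^\sharp$ have an orthogonal basis of two elements exchanged by $g$. So there are two equivariant gluings, and $g|_T$ exchanges them. We get 4h--4j.

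\emph{Case $c=2$.} Here $t=4$ and $S=S'(2)$ with $S'$ unimodular of signature $(1,3)$. By Lemma \ref{lem:two}(1), $M_1$ and $N$ both have rank $2$, and $N=[-4]^{\oplus2}$. So $g$ acts on $S'$ as the product of the reflections in two orthogonal vectors $\alpha,\beta$ of square $-2$. The form $x\cdot gx$ vanishes on $T^\sharp$, hence on $S^\sharp$. This means that
\[
z\cdot gz=z^2+(z\cdot\alpha)^2+(z\cdot\beta)^2
\]
is even for all $z\in S'$. Thus $\alpha+\beta$ is a characteristic vector of $S'$. Its square $-4$ is not congruent to $1-3$ modulo $8$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:8}
There are two conjugacy classes of order $8$.
\end{proposition}
\begin{proof}
The isometries $g$ and $g^2$ have the same lattice $T$, so $|T^\sharp|\in\{1,4\}$ by Proposition \ref{prop:4}. In Lemma \ref{lem:rankone} we have $\mathfrak d=(4)$, and we may take $4\alpha=1+\sqrt2$ or $4\alpha=\sqrt2$. In both cases $g^2$ acts trivially on $T^\sharp$, so $g^2|_S=1$ by Lemma \ref{lem:two}. We apply that lemma again to $g|_S$.

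In the first case $S$ is unimodular, so $N=0$ and $M_1=\I_{1,3}$. This is 8a.

In the second case $T^\sharp=\cO/\sqrt2$ is alternating, and $g$ exchanges two generators. So $N=[-4]$ and $y^2\equiv\frac14$. By Milgram's formula $M_1$ is odd, hence $M_1=[4]\oplus\I_{0,2}$. The two equivariant gluings are exchanged by $g|_T$. This is 8b.
\end{proof}

\subsection{Orders 6, 9, 10, 14 and 18}
Write $w_p(u)$ for the form on $\Z/p\Z$ with a generator of square $u/p$. It depends only on $u$ modulo squares in $\F_p^\times$. For $k$ prime to $p$, the $p$-part of $[kp]^\sharp$ is $w_p(k)$, and the $3$-part of $\A_2(k)^\sharp$ is $w_3(-k)$. Moreover $\mathbf H_5^\sharp=w_5(2)$ and $\mathbf K_7^\sharp=w_7(-2)$.

\begin{proposition}\label{prop:9}
There is one conjugacy class of order $9$.
\end{proposition}
\begin{proof}
Here $S=M_1$ has rank $2$. Since $T$ is the coinvariant lattice of $g^3$, it is $\U^{\oplus2}\oplus\A_2(-1)$. So $\alpha\mathfrak d=(1-\zeta_9)$ in Lemma \ref{lem:rankone}, and $(T,g|_T)$ is unique. It exists because $\mathfrak d=(1-\zeta_9)^9$ and the real subfield has units of all signs. Then $M_1=[1]\oplus[-3]$, and the gluing is unique up to sign.
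\end{proof}

Now let $n=2m$ with $m\in\{3,5,7,9\}$, and let $p$ be the prime dividing $m$. For reasons of rank, only $M_1$, $M_2$, $T$ and, if $n=6$, $M_3$ can be nonzero. We have $N=M_2\oplus M_3$, because $\Phi_2$ and $\Phi_3$ generate the unit ideal. On $T$ we have $g=-(g^2)^{(m+1)/2}$, so $g|_T$ is determined by $g^2|_T$.

Decompose $\bM\otimes\Z_2$ under $g^2$ and $\bM\otimes\Z_p$ under $g^m$. This shows that $\bM$ is obtained from the lattices $M_d$ by gluing
\begin{itemize}
\item the $2$-parts, which are $2$-elementary, of $M_1^\sharp$ and $M_2^\sharp$, and of $M_3^\sharp$ and $T^\sharp$;
\item the $p$-parts of $M_2^\sharp$ and $T^\sharp$, and of $M_1^\sharp$ and $M_3^\sharp$.
\end{itemize}
Put $r=\rk M_2$ and $s=\rk M_1+r$. Then $M_2^\sharp=(\Z/2\Z)^a\oplus\Delta$, where $a\le\min(r,s-r)$ and $\Delta$ is anti-isometric to the $p$-part of $T^\sharp$. We have $s\le6$ if $p=3$, $s=4$ if $p=5$, and $s=2$ if $p=7$.

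\begin{lemma}\label{lem:M2}
Let $Q=\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$.
\begin{enumerate}
\item If $|\Delta|=p$, then $(M_2,\Delta)$ is one of
\[
([-p],w_p(-1)),\quad([-2p],w_p(-2)),\quad(\A_2(-2),w_3(-1)),\quad(Q(-2),w_5(-1)).
\]
\item If $s=4$ and $\Delta=w_3(1)\oplus w_3(-1)$, then $M_2=[-3]\oplus[-6]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $r=1$ is clear. For $r\ge3$, Lemma \ref{lem:hermite} leaves only $p=r=a=3$. Then $M_2=P(-2)$ with $P$ of determinant $3$, so $P$ has a vector of square $1$ and $M_2$ has a root. For $r=2$, the same lemma gives $a=2$, or $p=5$ and $a=1$. A definite binary lattice of determinant $10$ is $[1]\oplus[10]$ or $[2]\oplus[5]$ up to sign, so the latter case has roots. If $a=2$, then $M_2=P(-2)$ with $\det P=p$ and $\min P\ge2$. Thus $P$ is $\A_2$ or $Q$.

(2) If $r=2$, then $M_2=P(-3)$ with $P$ one of $\I_{2,0}$, $[1]\oplus[2]$, $[2]^{\oplus2}$. Only the second gives the required $\Delta$. If $r=3$, then $|\det M_2|=18$ by Lemma \ref{lem:hermite}. As $\Delta$ contains an isotropic element, $M_2$ has index $3$ in a lattice of determinant $-2$. This lattice is $\I_{0,2}\oplus[-2]$, again by Lemma \ref{lem:hermite}. A subgroup of index $3$ contains one of the roots $e_1$, $e_2$, $e_1\pm e_2$ of $\I_{0,2}$, a contradiction.
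\end{proof}

\begin{proposition}\label{prop:6}
There are five conjugacy classes of order $6$.
\end{proposition}
\begin{proof}
Let $T'$ be the coinvariant lattice of $g^2$, one of the four lattices in Theorem \ref{thm:GM}. Then $T'^\sharp$ is the orthogonal sum of the $3$-parts of $M_3^\sharp$ and $T^\sharp$.

Suppose first that $M_3=0$, so that $T=T'$ and $M_1$ is $2$-elementary.
\begin{itemize}
\item If $T=\A_2$, then $\Delta=w_3(1)$ and $M_2=[-6]$. The lattice $M_1$ has signature $(1,4)$ and $|\det|=2$, so it is odd. This is 6a.
\item If $T=\U^{\oplus2}$, then $S=\I_{1,3}$, and $M_2=0$ by Lemma \ref{lem:two}. This is 6b.
\item If $T=\A_2\oplus\A_2(-1)$, then $M_2=[-3]\oplus[-6]$ and $M_1=[1]\oplus[-2]$. This is 6c.
\item If $T=\U^{\oplus2}\oplus\A_2(-1)$, then $s=2$ and $\Delta=w_3(-1)$. So $M_2=[-3]$ and $M_1=[1]$. This is 6e.
\end{itemize}

Suppose now that $M_3\ne0$. If $\rk M_3=4$, then $t=2$ and $|\det M_3|\le4\cdot3$, contradicting Lemma \ref{lem:hermite}. So $M_3=\A_2(-k)$ with $k\ge2$. The $2$-part of its discriminant group is killed by $2$, the $3$-part is killed by $g^2-1$, and no other prime occurs. Hence $k=2$. Then $T'$ has rank at least $4$ and $T'^\sharp$ contains $w_3(-1)$, so $T'=\A_2\oplus\A_2(-1)$. It follows that $T=\A_2(2)$, $s=4$ and $\Delta=w_3(-1)$.

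If $M_2$ were $\A_2(-2)$, then $M_1$ would be $P(2)$ with $P$ an even binary lattice of determinant $-3$. There is no such $P$, since its determinant would be $0$ or $3$ modulo $4$. So $M_2=[-3]$. Then $M_1$ has rank $3$ and $M_1^\sharp=w_3(1)$, so $M_1=[3]\oplus\I_{0,2}$. This is 6d.

We check that the gluings are unique. A gluing of $\Z/2\Z$ is unique, and one of $\Z/3\Z$ is unique up to a sign on $M_1$ or $M_2$. In 6c we have $\bO(\Delta)=\{\pm1\}^2$, which is induced by $\bO(M_2)$. In 6d, the three equivariant gluings of the $2$-parts of $M_3^\sharp$ and $T^\sharp$ are permuted transitively by $g|_{M_3}$.
\end{proof}

\begin{proposition}\label{prop:10}
There are two conjugacy classes of order $10$, none of order $14$, and one of order $18$.
\end{proposition}
\begin{proof}
The pair $(T,g|_T)$ is determined by Theorem \ref{thm:GM} and Proposition \ref{prop:9}. We apply Lemma \ref{lem:M2}(1).

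For $n=10$ we have $\Delta=w_5(-2)$, so $M_2=[-10]$. Then $M_1$ has signature $(1,2)$ and $|\det|=2$, so it is $\I_{1,1}\oplus[-2]$ or $\U\oplus[-2]$. In the second case the glued lattice is still odd, because half the sum of the generators of $[-2]$ and $[-10]$ has square $-3$.

For $n=14$ we have $\Delta=w_7(2)$ and $r=1$. This is impossible, since $2$ is a square modulo $7$ while $-1$ and $-2$ are not.

For $n=18$ we have $\Delta=w_3(-1)$ and $s=2$, so $M_2=[-3]$ and $M_1=[1]$. In all cases the gluing is unique up to sign.
\end{proof}

\subsection{Order 12}

\begin{proposition}\label{prop:12}
There is one conjugacy class of order $12$.
\end{proposition}
\begin{proof}
The isometries $g$ and $g^2$ have the same lattice $T$, of rank $4$. So $g^2$ is of class 6b or 6c. In class 6c, $g$ would restrict to an isometry of $[-3]\oplus[-6]$ with square $-1$, and there is none. Hence $T$ and $S$ are unimodular and $g^2|_S=1$. By Lemma \ref{lem:two}, $M_1=S=\I_{1,3}$. By Lemma \ref{lem:rankone} the pair $(T,g|_T)$ is unique, and it is realized by $\alpha=1/(2\sqrt3)$.
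\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:def}, deformation classes correspond to conjugacy classes of admissible isometries. Theorem \ref{thm:GM} gives $45$ classes of prime order. Propositions \ref{prop:4}, \ref{prop:8}, \ref{prop:9}, \ref{prop:6}, \ref{prop:10} and \ref{prop:12} give the $22$ classes of Table \ref{tab}. They are distinguished by the invariants $(n,M_1,N,T)$. \qed

\begin{table}[ht]
\caption{Deformation classes of composite index $n$. The label begins with $n$. The last column is the number of moduli, $t/\varphi(n)-1$.}\label{tab}
\begin{tabular}{llllc}
\toprule
No.&$M_1$&$N$&$T$&moduli\\
\midrule
4a&$\I_{1,5}$&$0$&$\I_{2,0}$&0\\
4b&$\I_{1,3}$&$0$&$\I_{2,2}$&1\\
4c&$\I_{1,3}$&$0$&$\U^{\oplus2}$&1\\
4d&$\I_{1,1}$&$0$&$\I_{2,4}$&2\\
4e&$\U$&$0$&$\I_{2,4}$&2\\
4f&$\U(2)\oplus\I_{0,2}$&$0$&$\U\oplus\U(2)$&1\\
4g&$\U(2)$&$0$&$\U\oplus\U(2)\oplus\I_{0,2}$&2\\
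4h&$\I_{1,3}\oplus[-4]$&$[-4]$&$[2]^{\oplus2}$&0\\
4i&$\I_{1,1}\oplus[-4]$&$[-4]$&$\I_{2,0}\oplus[-2]^{\oplus2}$&1\\
4j&$\U\oplus[-4]$&$[-4]$&$\I_{2,0}\oplus[-2]^{\oplus2}$&1\\
\midrule
6a&$\I_{1,3}\oplus[-2]$&$[-6]$&$\A_2$&0\\
6b&$\I_{1,3}$&$0$&$\U^{\oplus2}$&1\\
6c&$[1]\oplus[-2]$&$[-3]\oplus[-6]$&$\A_2\oplus\A_2(-1)$&1\\
6d&$[3]\oplus\I_{0,2}$&$[-3]\oplus\A_2(-2)$&$\A_2(2)$&0\\
6e&$[1]$&$[-3]$&$\U^{\oplus2}\oplus\A_2(-1)$&2\\
\midrule
8a&$\I_{1,3}$&$0$&$\I_{2,2}$&0\\
8b&$[4]\oplus\I_{0,2}$&$[-4]$&$\U\oplus\U(2)$&0\\
\midrule
9a&$[1]\oplus[-3]$&$0$&$\U^{\oplus2}\oplus\A_2(-1)$&0\\
\midrule
10a&$\I_{1,1}\oplus[-2]$&$[-10]$&$\U\oplus\mathbf H_5$&0\\
10b&$\U\oplus[-2]$&$[-10]$&$\U\oplus\mathbf H_5$&0\\
\midrule
12a&$\I_{1,3}$&$0$&$\U^{\oplus2}$&0\\
\midrule
18a&$[1]$&$[-3]$&$\U^{\oplus2}\oplus\A_2(-1)$&0\\
\bottomrule
\end{tabular}
\end{table}

\section{The structure of the groups}\label{sec:groups}

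\subsection{The action on $\Aut_0(X)$}
By Markman \cite[Theorem 1.1]{Ma2}, there is a marked universal family over $\mathfrak M$, unique up to isomorphism, and the groups $\Aut_0$ of its fibres form a trivial local system. Let $V_0\cong\F_2^8$ be its group of sections. Let $\Gamma$ be the group of automorphisms of the family that cover the action of an element of $\bO^+(\bL)$ on $\mathfrak M$, compatibly with the markings. Uniqueness of the family gives an exact sequence
\begin{equation}\label{eq:ext}
1\longrightarrow V_0\longrightarrow\Gamma\longrightarrow\bO^+(\bL)\longrightarrow1.
\end{equation}
The stabilizer in $\Gamma$ of a point $(X,\eta)$ is $\Aut(X)$. So a saturated group with isometry $g$ is isomorphic to the preimage of $\langle g\rangle$ in $\Gamma$.

We use two examples. Let $A$ be an abelian surface with a polarization that is generic for the Mukai vector $v=(2,0,-2)$. Let $X_A$ be O'Grady's resolution of the Albanese fibre of the moduli space of semistable sheaves. There are natural identifications
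\[
H^2(X_A,\Z)=H^2(A,\Z)\oplus[-2]^{\oplus2},\qquad\Aut_0(X_A)=A[2]\times\hat A[2];
\]
see \cite{PR,MR} and \cite[Section 4]{MW}. A group automorphism $h$ of $A$ that acts trivially on the N\'eron--Severi group induces an automorphism of $X_A$. It acts as $h^*\oplus\mathrm{id}$ on cohomology, and in the natural way on $A[2]\times\hat A[2]$.
\begin{enumerate}
\item[(E1)] Let $A=E\times E$ with $E=\C/\Z[\zeta_3]$, and $h=\zeta_3$. Then $h$ has order $3$ and fixes no nonzero element of $V_0$.
\item[(E2)] Let $E=\C/\Z[i]$, and let $E'$ be an elliptic curve not isogenous to $E$. Let $A$ be the quotient of $E\times E'$ by $(\frac{1+i}2,q)$, where $q$ has order $2$, and let $h=(i,1)$. The images of $E$ and $E'$ have primitive invariant classes and intersection number $2$. Hence $H^2(A,\Z)^h=\U(2)$. So $h$ induces an automorphism of order $4$ of $X_A$ whose isometry has class 4f. Its fixed space in $V_0$ has dimension at least $4$, since $h$ fixes $E'[2]$.
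\end{enumerate}

Put $\bar\bL=\bL/2\bL^*=\U^{\oplus3}\otimes\F_2$. Every nonzero element of $\bar\bL$ is the class of a vector of square $-2$, whose reflection reduces to a transvection. So $\bO^+(\bL)\to\Sp(\bar\bL)$ is surjective. Let $K$ be its kernel.

\begin{lemma}\label{lem:spin}
The action of $\bO^+(\bL)$ on $V_0$ factors through $\Sp(\bar\bL)$, and $V_0\cong V$.
\end{lemma}
\begin{proof}
The image of the arithmetic group $\Spin(\bL)$ in $\bO^+(\bL)$ is normal of $2$-power index. By strong approximation and the congruence subgroup property \cite{Kn}, \cite[Sections 7.4 and 9.5]{PlR}, the profinite completion of $\Spin(\bL)$ is $\prod_p\Spin(\bL\otimes\Z_p)$. For odd $p$, the only finite simple quotient of the $p$-th factor is $\mathrm P\Omega_8^\pm(\F_p)$, whose order is divisible by $p^{12}$. Since
\[
|\GL_8(\F_2)|=2^{28}\cdot3^5\cdot5^2\cdot7^2\cdot17\cdot31\cdot127,
\]
this factor acts trivially on $V_0$. The elements of $\Spin(\bL\otimes\Z_2)$ acting trivially on $\bar\bL$ form a pro-$2$ group. So $K$ acts on $V_0$ through a $2$-group, and therefore acts trivially on every composition factor.

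The irreducible $\F_2$-representations of $\Sp_6(\F_2)$ of dimension at most $8$ have dimensions $1$, $6$ and $8$, with one of each \cite{JLPW}. By (E1), no composition factor of $V_0$ is trivial. Thus $V_0$ is irreducible of dimension $8$.
\end{proof}

The weights of $V$ are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, where $\pm\varepsilon_i$ are those of $\bar\bL$. We use three standard consequences.
\begin{enumerate}
\item[(S1)] The restriction of $V$ to $\SL_2(\F_2)^3$ is the tensor product of the three natural modules.
\item[(S2)] The restriction to $\Omega_6^+(\F_2)=\SL_4(\F_2)$ is $W\oplus W^*$, with $W=\F_2^4$. The elements of $\bO_6^+(\F_2)\setminus\Omega_6^+(\F_2)$ exchange the summands.
\item[(S3)] An element of odd order with eigenvalues $\lambda_i^{\pm1}$ on $\bar\bL$ has eigenvalues $\lambda_1^{\pm1}\lambda_2^{\pm1}\lambda_3^{\pm1}$ on $V$.
\end{enumerate}

\subsection{Lifting the isometries}

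\begin{proposition}\label{prop:split2}
The sequence \eqref{eq:ext} splits over every admissible involution $g$. If $x\cdot gx$ is odd for some $x\in\bL$, then $V$ is a free $\F_2[\langle g\rangle]$-module. If not, then $T$ is alternating or both $S$ and $T$ are even.
\end{proposition}
\begin{proof}
Suppose that $x\cdot gx$ is odd for some $x\in\bL$. By the classification of involutions in $\Sp_6(\F_2)$ \cite[Section 7]{AS}, the reduction of $g$ is conjugate to a nontrivial element of $\SL_2(\F_2)^3$. By (S1), $V$ is free, so $H^2(\langle g\rangle,V)=0$.

Otherwise the linear form $x\mapsto x\cdot gx$ on $\bM/2\bM$ vanishes on $\bL$. So it equals $0$ or $x^2$.

We use the following criterion. Suppose that $\bM$ contains a sublattice $R\cong\A_2(-1)$ that is $g$-stable or orthogonal to $gR$. The rotations of order $3$ of $R$ and $gR$ generate a $3$-group $\Pi$ normalized by $g$. By (S1) we have $V^\Pi=0$, so $H^*(\Pi\langle g\rangle,V)=0$ and the sequence splits over $g$. Note that $\U\oplus[-2]$ and $\I_{0,3}$ contain $\A_2(-1)$. Let $(1,k)$ be the signature of $S$, and write $x=x_S+x_T$ for $x\in\bM$.

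\emph{Case $x\cdot gx\equiv0$.} Then $S$ and $T$ are even. Since $x_S^2-x_T^2$ is even, their discriminant quadratic forms are isometric. Milgram's formula gives $1-k\equiv k-3\pmod 8$, so $k=2$. By Lemma \ref{lem:unique}, $T$ is $\U^{\oplus2}\oplus[-2]$ or $\U\oplus[2]\oplus[-2]^{\oplus2}$, and the criterion applies.

\emph{Case $x\cdot gx\equiv x^2$.} Then $2x_T^2$ is even, so $S$ and $T$ are alternating. If they are unimodular, one of them contains $\I_{0,3}$. Otherwise $|T^\sharp|=4$ and $1\le k\le4$ by Lemma \ref{lem:inv}. By Milgram's formula and Lemma \ref{lem:unique},
\[
S=\U(2)\oplus\I_{0,k-1},\qquad T=\U(2)\oplus\I_{1,4-k},
\]
except that $T=\U\oplus\U(2)$ is also possible when $k=3$. For $k=1$ and $k=4$, one of the two lattices contains $\I_{0,3}$. For $k=2,3$ the gluing is unique by \eqref{eq:gl2}.

In the exceptional case $g$ is therefore the square of an isometry of class 4f, and (E2) gives the splitting. In the other cases $S$ and $T$ have summands $\U(2)\oplus[-1]$, with bases $f_1,f_2,e$ and $f_1',f_2',e'$. We may assume that $(f_i+f_i')/2\in\bM$. Then
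\[
\tfrac12(f_1-f_2+f_1'-f_2')\qquad\text{and}\qquad\tfrac12(f_2+f_2')+e+e'
\]
span a copy $R$ of $\A_2(-1)$ with $R\perp gR$, and the criterion applies.
\end{proof}

\begin{proposition}\label{prop:split}
The sequence \eqref{eq:ext} splits over every admissible isometry $g$.
\end{proposition}
\begin{proof}
Restriction to a Sylow $2$-subgroup is injective on $H^2(\langle g\rangle,V)$. So it remains to treat the orders $4$ and $8$.

\emph{Classes 4a--4e and 8a.} Here $T$ is unimodular, so the involution $g^{n/2}$ is the identity modulo $2\bM$ and lies in $K$. Its lifts to $\Gamma$ centralize $V$, so they all have the same square. This square is trivial by Proposition \ref{prop:split2}. Hence every lift of $g$ has order $n$.

\emph{Classes 4h--4j.} The lattice $T$ is not alternating, and $S$ or $T$ is odd. By Proposition \ref{prop:split2}, $V$ is free over $\langle g^2\rangle$, hence over $\langle g\rangle$.

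\emph{Class 4f.} This is (E2).

\emph{Class 4g.} Let $\SL_4(\Z)$ act on $\bM=\bigwedge^2\Z^4\oplus\I_{0,2}$ through the first summand. The isometry $g'$ of (E2) comes from $\SL_4(\Z)$. Let $u\in K$ be a rotation of order $4$ of $\I_{0,2}$. Then $g'u$ has class 4g.

We claim that $H^1(\SL_4(\Z),V)=0$. By \cite{LS}, the principal congruence subgroup of level $2$ has abelianization $\mathfrak{sl}_4(\F_2)$. Its composition factors have dimensions $1$ and $14$, so it has no nonzero equivariant map to $W\oplus W^*$. Moreover $H^1(\SL_4(\F_2),W)=H^1(\SL_4(\F_2),W^*)=0$ by \cite{Be}. The claim follows from (S2) and the inflation--restriction sequence.

The group $\SL_4(\Z)$ acts affinely, by conjugation, on the set of lifts of $u$. By the claim it fixes a lift $\tilde u$. Then $\tilde u^4\in V$ is invariant under $\SL_4(\Z)$, hence trivial. The product of $\tilde u$ with a lift of $g'$ of order $4$ has order $4$.

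\emph{Class 8b.} The isometry $g|_T$ exchanges the two nonzero isotropic elements of the discriminant quadratic form of $T=\U\oplus\U(2)$. Gluing it to the involution $f_1\leftrightarrow f_2$ of $\U(2)$ gives an isometry of $\U^{\oplus3}$ of determinant $-1$. Its extension by the identity of $\I_{0,2}$ has class 8b, so we may take it to be $g$. Its reduction lies in $\bO_6^+(\F_2)\setminus\Omega_6^+(\F_2)$. By (S2), $V$ is induced from a $\langle g^2\rangle$-module. By Shapiro's lemma, the restriction $H^2(\langle g\rangle,V)\to H^2(\langle g^2\rangle,V)$ is injective. As $g^2$ has class 4f, the sequence splits over $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}
The first two statements follow from Theorem \ref{thm:main}, Lemma \ref{lem:spin} and Proposition \ref{prop:split}. In particular every index in Theorem \ref{thm:main} is the order of an automorphism. For $n=7$, (S3) shows that $g$ fixes a nonzero vector of $V$, since $1+2+4\equiv0\pmod7$. This gives an automorphism of order $14$.

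Conversely, let $f$ be an automorphism of finite order, and let $n$ be the index of the saturated group generated by $f$ and $\Aut_0(X)$. Then $f^n$ lies in the image of $\nu=1+g+\dots+g^{n-1}$ on $V$. So $f$ has order $n$ or $2n$. We have $\varphi(2n)\le6$ unless $n\in\{8,10,12,18\}$, and we show that $\nu=0$ in these cases.

In classes 8a and 12a, $g^{n/2}$ acts trivially on $V$. For $n=10$ and $n=18$, (S3) shows that $g^2$ has no nonzero fixed vector, because $\pm1\pm2\not\equiv0\pmod5$ and $\pm1\pm2\pm4\not\equiv0\pmod9$. In class 8b, $\nu\ne0$ would make $V$ free of rank one over $\langle g\rangle$. The fixed space of $g^2$ would then have dimension $2$, contrary to (E2). \qed

\begin{remark}\label{rem:odd}
A group of automorphisms of odd order is a complement to $\Aut_0(X)$ in its saturation, and all such complements are conjugate by the Schur--Zassenhaus theorem. So there are exactly seven deformation classes of pairs $(X,G)$ with $G$ nontrivial of odd order: four of order $3$, and one each of orders $5$, $7$ and $9$.
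\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G. M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem{Be} G. W. Bell, \emph{On the cohomology of the finite special linear groups, I}, J. Algebra \textbf{54} (1978), 216--238.

\bibitem{BC} S. Brandhorst and A. Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, Int. Math. Res. Not. (2023); arXiv:1912.07119.

\bibitem{BH} S. Brandhorst and T. Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma \textbf{11} (2023), e54.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{Gr} A. Grossi, \emph{Nonsymplectic automorphisms of prime order on O'Grady's sixfolds}, Rev. Mat. Iberoam. \textbf{38} (2022), 1199--1218.

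\bibitem{GM} A. Grossi and S. Muller, \emph{Corrigendum to ``Nonsymplectic automorphisms of prime order on O'Grady's sixfolds''}, Rev. Mat. Iberoam. \textbf{42} (2026), 1589--1598.

\bibitem{GOV} A. Grossi, C. Onorati and D. C. Veniani, \emph{Symplectic birational transformations of finite order on O'Grady's sixfolds}, Kyoto J. Math. \textbf{63} (2023), 615--639.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem{Kn} M. Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. \textbf{311/312} (1979), 191--214.

\bibitem{LS} R. Lee and R. H. Szczarba, \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. \textbf{33} (1976), 15--53.

\bibitem{Li} Y. Ling, \emph{A strong global Torelli theorem for OG6 type varieties}, arXiv:2609.28939.

\bibitem{Ma1} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011, 257--322.

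\bibitem{Ma2} E. Markman, \emph{On the existence of universal families of marked irreducible holomorphic symplectic manifolds}, Kyoto J. Math. \textbf{61} (2021), 207--223.

\bibitem{Ma3} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. \textbf{25} (2023), 231--321.

\bibitem{MR} G. Mongardi and A. Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021), 31--68.

\bibitem{MW} G. Mongardi and M. Wandel, \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. \textbf{4} (2017), 104--119.

\bibitem{Mu} S. Muller, \emph{Algebraically trivial automorphisms of irreducible holomorphic symplectic manifolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 20.

\bibitem{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

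\bibitem{OG} K. G. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505.

\bibitem{PR} A. Perego and A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. \textbf{678} (2013), 1--34.

\bibitem{PlR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Rap} A. Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34.

\bibitem{Ve} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986; errata, ibid. \textbf{169} (2020), 1037--1038.

\end{thebibliography}

\end{document}
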